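\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{quest}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}

\begin{document}

\title{Optimal codegree conditions for cycle decompositions in hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the codegree threshold for decomposing a $3$-graph into tight cycles of length $\ell$ is $2/3$ for every $\ell\ge 6$ other than $\ell=8$.
This was known for $\ell\ge 10^7$ and for multiples of $3$ from $9$ onwards.
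For $k\ge4$ we show that codegree $(1/2+o(1))n$ forces a decomposition into tight cycles and an Euler tour, provided that all vertex degrees are divisible by $k$.
This is best possible, improves the constant $2/3$ of Lo, Piga, and Sanhueza-Matamala, and proves a conjecture of Glock, Joos, K\"uhn, and Osthus in every uniformity in which it was open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cycle decompositions}

An \emph{$F$-decomposition} of a $k$-uniform hypergraph (or \emph{$k$-graph}) $H$ is a partition of its edges into copies of $F$.
We study the case where $F$ is the \emph{tight cycle} $C^k_\ell$, also written $C_\ell$, which has $\ell>k$ cyclically ordered vertices and an edge on every $k$ consecutive ones.
If $H$ has a $C_\ell$-decomposition, then $\ell$ divides its number of edges and $k$ divides all its vertex degrees.
A $k$-graph with these two properties is called \emph{$C_\ell$-divisible}.

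The \emph{codegree} of a set of $k-1$ vertices is the number of edges containing it, and $\delta(H)$ denotes the minimum codegree of $H$.
The \emph{decomposition threshold} $\delta_{C^k_\ell}$ is the least $d$ such that, for every $\eps>0$ and all large $n$, every $C_\ell$-divisible $k$-graph $H$ on $n$ vertices with $\delta(H)\ge(d+\eps)n$ has a $C_\ell$-decomposition.

For graphs all these thresholds are now known.
Barber, K\"uhn, Lo, and Osthus~\cite{BKLO} found them for even $\ell$.
For odd $\ell$ the threshold is $\ell/(2\ell-2)$, by work of Delcourt and Postle~\cite{DP}, Granet and Horsley~\cite{GH}, Hou, Hu, and Wang~\cite{HHW}, and Granet, Horsley, and Santrio~\cite{GHS}.

For $k\ge3$, the thresholds are smaller than $1$ by a general theorem of Glock, K\"uhn, Lo, and Osthus~\cite{GKLO}.
Piga and Sanhueza-Matamala~\cite{PS} proved that $\delta_{C^3_\ell}=2/3$ if $\ell\ge10^7$, or if $\ell\ge9$ is a multiple of $3$, and asked from which length onwards this holds.
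Our first result leaves only two lengths undecided.

\begin{theorem}\label{thm:three}
If $\ell\ge6$ and $\ell\neq8$, then $\delta_{C^3_\ell}=2/3$.
\end{theorem}

The statement is false for $\ell=4$, where the threshold is at least $3/4$ by an example in~\cite{PS}.
We do not settle the cases $\ell=5$ and $\ell=8$, although we show that $2/3\le\delta_{C^3_8}\le3/4$.

Lo, Piga, and Sanhueza-Matamala~\cite{LPS} proved that $\delta_{C^k_\ell}\le2/3$ for all $k\ge3$ and all sufficiently large $\ell$, and left open whether $2/3$ is optimal for $k\ge4$.
Our second result shows that it is not.

\begin{theorem}\label{thm:four}
Let $k\ge4$ and $\ell>2k(k-1)$.
If $k$ divides $\ell$, then $\delta_{C^k_\ell}=1/2$.
Otherwise,
\[\frac12+\frac1{4(\ell-1)}\le\delta_{C^k_\ell}\le\frac12+\frac{k^2}{\ell}.\]
\end{theorem}

In both theorems the upper bounds are new, and the lower bounds come from~\cite{PS,LPS}.

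\subsection{Euler tours}

A \emph{tour} in a $k$-graph is a cyclic sequence of vertices, with repetitions allowed, in which the sets of $k$ consecutive vertices are distinct edges.
An \emph{Euler tour} is a tour which uses every edge.
Glock, Joos, K\"uhn, and Osthus~\cite{GJKO} found Euler tours in all large complete $k$-graphs whose vertex degrees are divisible by $k$, as predicted by Chung, Diaconis, and Graham~\cite{CDG}.
They conjectured that minimum codegree $(1/2+o(1))n$ is enough for every $k\ge3$.
For $k=3$ this was disproved in~\cite{PS}, where the correct constant was shown to be $2/3$.
For $k\ge4$ the constant was known to lie between $1/2$ and $2/3$ by~\cite{LPS}.
It turns out that $k=3$ is the only exception to the conjecture.

\begin{cor}\label{cor:euler}
Let $k\ge4$, let $\eps>0$, and let $n$ be sufficiently large.
Let $H$ be a $k$-graph on $n$ vertices with $\delta(H)\ge(1/2+\eps)n$ whose vertex degrees are divisible by $k$.
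Then $H$ has an Euler tour and a decomposition into tight cycles.
In neither conclusion can $1/2$ be replaced by a smaller constant.
\end{cor}

\subsection{Fractional decompositions and absorbers}

Both theorems are proved by a reduction to a fractional problem.
A \emph{closed walk of length $\ell$} is a cyclic sequence of $\ell$ vertices in which every $k$ consecutive vertices form an edge; both vertices and edges may repeat.
An \emph{$\ell$-walk decomposition} of $H$ gives non-negative weights to the closed walks of length $\ell$ so that every edge, counted with multiplicity, is covered with total weight $1$.
Let $\delta^\circ_{k,\ell}$ be the infimum of all $d\ge0$ such that, for large $n$, every $k$-graph $H$ on $n$ vertices with $\delta(H)\ge dn$ has an $\ell$-walk decomposition.
Put
\[\theta_3=2/3,\quad \ell_3=6,\qquad\text{and}\qquad \theta_k=1/2,\quad \ell_k=2k(k-1)+1\quad\text{for }k\ge4.\]

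\begin{theorem}\label{thm:reduction}
If $k\ge3$ and $\ell\ge\ell_k$, then $\delta_{C^k_\ell}\le\max\{\theta_k,\delta^\circ_{k,\ell}\}$.
\end{theorem}

\begin{theorem}\label{thm:fractional}
Let $\ell>k\ge3$.
\begin{enumerate}[\upshape(i)]
\item If $k$ divides $\ell$, then $\delta^\circ_{k,\ell}=0$.
\item If $\ell\ge6$ and $\ell\ne8$, then $\delta^\circ_{3,\ell}\le2/3$.
\item In general, $\delta^\circ_{k,\ell}\le1/2+k^2/\ell$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:fractional} replaces the fractional theorem of Joos and K\"uhn~\cite{JK}, which is the source of the bound $10^7$ in~\cite{PS}.
Decomposing into weighted homomorphic images is an idea of Bryant, Dukes, Horsley, Maenhaut, and Montgomery~\cite{BDHMM} for graphs, and our `loops' play the role of the pendant edges in~\cite{GH}.
Like Garaschuk~\cite{Gar} and Delcourt and Postle~\cite{DP}, we work with the dual linear program.

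The proof of Theorem~\ref{thm:reduction} follows the plan of~\cite{PS,LPS}, and its main new ingredient is the construction of absorbers.
As in those papers, we first add cycles to a divisible leftover so that it splits into tours.
We express the obstruction to this step as an element of an abelian group.
For $k\ge4$ we show that it vanishes as soon as any two $(k-1)$-sets have many common neighbours, whereas the earlier constructions need common neighbours of three sets.

\subsection{Organisation of the paper}

Section~\ref{sec:fractional} contains the proof of Theorem~\ref{thm:fractional}.
In Section~\ref{sec:deduction} we deduce Theorems~\ref{thm:three} and~\ref{thm:four} and Corollary~\ref{cor:euler}.
Section~\ref{sec:iterative} derives Theorem~\ref{thm:reduction} from three lemmas, which are proved in Sections~\ref{sec:vortex}--\ref{sec:absorbing} with the tools of Section~\ref{sec:tools}.
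Section~\ref{sec:final} discusses the remaining cases.

\subsection{Notation}

We identify a hypergraph with its edge set, so $|H|$ is its number of edges.
We write $S+u$ for $S\cup\{u\}$ and $S-u$ for $S\setminus\{u\}$.
The \emph{neighbours} of a $(k-1)$-set $S$ form the set $N(S)=\{u:S+u\in H\}$, and $\Delta(H)$ is the maximum codegree.
For any set $S$, the number of edges containing $S$ is $\deg_H(S)$.
The \emph{link} of a vertex $v$ is the $(k-1)$-graph $H(v)=\{e-v:v\in e\in H\}$.

A \emph{tuple} is a sequence of $k-1$ distinct vertices.
A \emph{walk} is a sequence of vertices in which every $k$ consecutive ones form an edge, and a \emph{path} is a walk without repeated vertices.
A walk goes \emph{from} its first tuple \emph{to} its last tuple.
All cycles are tight, \emph{decomposable} means $C_\ell$-decomposable, and a \emph{packing} is a family of edge-disjoint $\ell$-cycles.
Hierarchies $a\ll b$ are read from right to left, and all constants may depend on $k$ and $\ell$.

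\section{Fractional decompositions}\label{sec:fractional}

\subsection{Loops and duality}

Suppose that a closed walk contains the tuple $A$, and let $u\in N(A)$.
Replacing $A$ by $AuA$ gives a closed walk with $k$ more edges, all equal to $A+u$.
We call this \emph{adding a loop} at $A$.

\begin{lemma}\label{lem:monotone}
We have $\delta^\circ_{k,\ell+k}\le\delta^\circ_{k,\ell}$, and $\delta^\circ_{k,\ell}=0$ if $k$ divides $\ell$.
\end{lemma}

\begin{proof}
In an $\ell$-walk decomposition, replace every walk by $\ell$ walks of the same weight, the $i$th of which has a loop using the $i$th edge.
Every edge is now covered with weight $\ell+k$, and we rescale.
If $k$ divides $\ell$, use the walks which go $\ell/k$ times around a single edge.
\end{proof}

Call $w\colon H\to\mathbb R$ \emph{feasible} if every closed walk of length $\ell$ has non-negative weight, where edges are counted with multiplicity.
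By Farkas' lemma, $H$ has an $\ell$-walk decomposition if and only if $\sum_{e\in H}w(e)\ge0$ for every feasible $w$.

Fix a feasible $w$.
For a $(k-1)$-set $p$ and $u\in N(p)$, let $w_p(u)=w(p+u)$.
Let $m_p$ and $\bar w_p$ be the minimum and the mean of $w_p$ on $N(p)$.
Put $f_p=w_p-m_p\ge0$ and $\bar f_p=\bar w_p-m_p$.
Since $\sum_{e}\sum_{p\subseteq e}\bar w_p=\sum_p\deg(p)\bar w_p=k\sum_ew(e)$, it is enough to prove, for some $j$, that
\begin{equation}\label{eq:goal}
\sum_{e\in H}\Big(j\,w(e)+\frac{\ell-j}{k}\sum_{p\subseteq e}\bar w_p\Big)\ge0.
\end{equation}
In the next two lemmas we view every vertex as an interval of length $1/n$, so that we can choose subsets of any measure.
This measure is denoted by $\lambda$.

\subsection{Length seven}

\begin{lemma}\label{lem:seven}
Every $3$-graph $H$ on $n$ vertices with $\delta(H)\ge2n/3$ has a $7$-walk decomposition.
\end{lemma}

\begin{proof}
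Fix an edge $e=xyz$, with pairs $a=yz$, $b=xz$, and $c=xy$.
If $u\in N(a)\cap N(b)$ and $u'\in N(b)\cap N(c)$, then the closed walk $(y,z,u,x,z,u',x)$ gives
\begin{equation}\label{eq:walkone}
w(e)+w_a(u)+2w_b(u)+2w_b(u')+w_c(u')\ge0.
\end{equation}
If $u\in N(a)\cap N(b)\cap N(c)$, then $e+u$ spans a cycle of length $4$, to which we can add a loop at any pair of $e$.
Averaging over the three pairs gives
\begin{equation}\label{eq:walktwo}
w(e)+\sum_{p\subseteq e}\big(w_p(u)+m_p\big)\ge0.
\end{equation}

For each pair $p\subseteq e$, let $N_p\subseteq N(p)$ be a set of measure $2/3$ on which $w_p$ takes its smallest values.
Let $K=N_a\cap N_b\cap N_c$; if this set has measure greater than $1/3$, replace it by a subset of measure $1/3$.
Put $\kappa=\lambda(K)$.
For distinct pairs $p,q\subseteq e$ we have $\lambda(N_p\cap N_q)\ge1/3$, so we can choose $I_{pq}=I_{qp}\subseteq(N_p\cap N_q)\setminus K$ of measure $1/3-\kappa$, empty if $\kappa=1/3$.
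The four sets $K,I_{ab},I_{bc},I_{ac}$ are pairwise disjoint.

If $\kappa<1/3$, average \eqref{eq:walkone} over $u\in I_{ab}$ and $u'\in I_{bc}$ and multiply by $1/3-\kappa$.
Summing over the three choices of the pair which plays the role of $b$, we get
\[(1-3\kappa)w(e)+3\sum_{\{p,q\}}\int_{I_{pq}}(w_p+w_q)\ge0,\]
which is trivial if $\kappa=1/3$.
Integrating \eqref{eq:walktwo} over $K$ and multiplying by $3$, we get
\[3\kappa\,w(e)+3\sum_{p\subseteq e}\Big(\int_Kw_p+\kappa m_p\Big)\ge0.\]
The part of $N_p$ outside $K$ and the two sets $I_{pq}$ has measure $2/3-\kappa-2(1/3-\kappa)=\kappa$, and $w_p\ge m_p$ there.
So adding the last two inequalities yields
\[0\le w(e)+3\sum_{p\subseteq e}\int_{N_p}w_p\le w(e)+2\sum_{p\subseteq e}\bar w_p.\]
This proves \eqref{eq:goal} with $j=1$.
\end{proof}

\subsection{Length eleven}

\begin{lemma}\label{lem:eleven}
Every $3$-graph $H$ on $n$ vertices with $\delta(H)\ge2n/3$ has an $11$-walk decomposition.
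\end{lemma}

\begin{proof}
For distinct pairs $p,q$ in a common edge, let $\tau(p,q)$ be the minimum of $2f_p(u)+f_q(u)$ over $u\in N(p)\cap N(q)$.
With $e,a,b,c,u,u'$ as in \eqref{eq:walkone}, the closed walk $(z,y,u,z,x,y,u',x)$ has weight $2w(e)+2w_a(u)+w_b(u)+2w_c(u')+w_b(u')$.
Add a loop at $b$, optimise, and average over the three choices of $b$.
This gives
\[2w(e)+3\sum_{p\subseteq e}m_p+\frac13\sum_{p\ne q}\tau(p,q)\ge0,\]
where the last sum has six terms.
Hence \eqref{eq:goal} with $j=2$ follows if, for every vertex $z$,
\begin{equation}\label{eq:link}
\sum_{(x,y)}\tau(zx,zy)\le\frac92\sum_{(x,y)}\bar f_{zx},
\end{equation}
where both sums run over the ordered pairs with $xyz\in H$.

Fix $z$, and write $N_x=N(zx)$ and $d_x=\lambda(N_x)\ge2/3$.
Sorting the values of $f_{zx}$, we write $f_{zx}=F_x\circ r_x$, where $r_x\colon N_x\to[0,d_x]$ preserves measure and $F_x\ge0$ is a non-decreasing step function.
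Given $(x,y)$, choose $t\in(0,d_y/4]$ uniformly at random.
Let $g$ be the least $\theta$ for which $\{r_x\le\theta\}\cap N_y$ has measure $t$.
It exists, and $g\le1-d_y+t\le1/2$.
Every subset of $N_y$ of measure $t$ has points where $r_y$ is at most $d_y-t$ or arbitrarily close to it.
Thus $\tau(zx,zy)\le2F_x(g)+F_y(d_y-t)$ almost surely.

We charge the first term to $x$ and the second to $y$.
Now fix $x$, and let $y\in N_x$ be uniformly random as well.
For \eqref{eq:link} it suffices to prove
\[2\,\EE F_x(g)+\frac4{d_x}\int_{3d_x/4}^{d_x}F_x\le\frac{9}{2d_x}\int_0^{d_x}F_x.\]
As $F_x$ is non-negative and non-decreasing, this follows if, for all $\theta\in[0,d_x]$,
\[2\,\PP(g>\theta)+\min\{1,4(1-\theta/d_x)\}\le\tfrac92(1-\theta/d_x).\]
For $\theta\ge1/2$ this holds because $g\le1/2$.
For $\theta<1/2$, since $d_x\ge2/3$, it is enough that
\begin{equation}\label{eq:tail}
\PP(g>\theta)\le\tfrac74-\tfrac{27}8\theta.
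\end{equation}
This is trivial for $\theta\le2/9$, so assume $2/9<\theta<1/2$.

Let $s=s(y)$ be the measure of $\{r_x\le\theta\}\setminus N_y$.
Then $s\le\sigma:=\min\{\theta,1/3\}$ and $d_y\le1-s$.
Each $u\in N_x$ is missing from $N_y$ for a set of $y$ of measure at most $1/3$, so $\EE s\le\theta/(3d_x)\le\theta/2$.
Moreover,
\[\PP(g>\theta\mid y)=\PP(t>\theta-s\mid y)\le\phi(s):=\max\Big\{0,\,1-\frac{4(\theta-s)}{1-s}\Big\}.\]
The function $\phi$ is convex and non-decreasing, whence $\PP(g>\theta)\le\phi(0)+\frac{\theta}{2\sigma}(\phi(\sigma)-\phi(0))$.
If $\theta\le1/3$, then $\phi(0)\le1/9$ and $\phi(\sigma)=1$, so the bound is at most $5/9$, while the right side of \eqref{eq:tail} is at least $5/8$.
If $\theta>1/3$, then $\phi(0)=0$ and $\phi(\sigma)=3-6\theta$, so the bound is $\frac92\theta-9\theta^2$.
Then \eqref{eq:tail} follows because $9\theta^2-\frac{63}8\theta+\frac74$ has negative discriminant.
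\end{proof}

\subsection{Proof of Theorem~\ref{thm:fractional}}

Parts (i) and (ii) follow from Lemmas~\ref{lem:monotone}--\ref{lem:eleven}.
For (iii) we may assume that $\ell\ge2k^2$ and that $\ell\equiv j\pmod k$ with $1\le j<k$.
Let $\delta(H)\ge(1/2+k^2/\ell)n$.
Any two $(k-1)$-sets $p,q$ have at least $2k^2n/\ell$ common neighbours, so a uniformly random one $u$ satisfies $\EE f_p(u)\le\ell\bar f_p/(2k^2)$.

Fix an edge $e$.
If two tuples $B,B'$ in $e$ differ in exactly one position and $u$ is a common neighbour, then $BuB'$ is a walk with $k$ edges, each equal to $B+u$ or $B'+u$.
Such a \emph{move} exchanges one entry of the tuple with the vertex of $e$ that it omits.
A cycle of length $c\ge2$ in a permutation of $e$ is a product of at most $c+1$ such exchanges.
So any two tuples in $e$ are joined by at most $3k/2$ moves.

Start at a uniformly random tuple $A$ in $e$ and take $j$ steps around $e$.
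Return to $A$ by a fixed pattern of $s\le3k/2$ moves, each with a uniformly random common neighbour.
We have $s\le s\ell/(2k^2)\le3\ell/(4k)\le(\ell-j)/k$.
Add $(\ell-j)/k-s$ loops of minimum weight at $A$.
The resulting closed walk has length $\ell$, and by symmetry its expected weight is at most
\[j\,w(e)+\sum_{p\subseteq e}\Big(\frac{\ell-j}km_p+\frac{s\ell}{2k^2}\bar f_p\Big)\le j\,w(e)+\frac{\ell-j}k\sum_{p\subseteq e}\bar w_p.\]
This proves \eqref{eq:goal}.\qed

\section{Proof of Theorems~\ref{thm:three} and~\ref{thm:four} and Corollary~\ref{cor:euler}}\label{sec:deduction}

The upper bounds in both theorems follow from Theorems~\ref{thm:reduction} and~\ref{thm:fractional}.
By~\cite[Theorem~1.4]{PS} we have $\delta_{C^3_\ell}\ge2/3$ for all $\ell\ge4$, which completes the proof of Theorem~\ref{thm:three}.

Define $\delta^k_{\rm Euler}$ and $\delta^k_{\rm cycle}$ to be the codegree thresholds for an Euler tour and for a decomposition into cycles of any lengths, among $k$-graphs whose vertex degrees are divisible by $k$.
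By~\cite[Theorem~1.5 and Corollary~2.4]{LPS}, for $k\ge3$ we have
\[\frac12\le\delta^k_{\rm Euler}=\delta^k_{\rm cycle}\le\inf_{\ell>k}\delta_{C^k_\ell},\qquad\text{and}\qquad\delta_{C^k_\ell}\ge\frac12+\frac1{4(\ell-1)}\ \text{ if }k\nmid\ell.\]
This gives the lower bounds in Theorem~\ref{thm:four}.
Taking $\ell=2k^2$ in that theorem shows that the infimum equals $1/2$ for $k\ge4$, which proves Corollary~\ref{cor:euler}.\qed

\section{Iterative absorption: proof of Theorem~\ref{thm:reduction}}\label{sec:iterative}

From here to the end of Section~\ref{sec:absorbing} we fix $k\ge3$ and $\ell\ge\ell_k$, and we put $d=\max\{\theta_k,\delta^\circ_{k,\ell}\}$.
Unless stated otherwise, $H$ is a $k$-graph on a set $V$ of $n$ vertices.

We use the iterative absorption method of~\cite{BKLO}, in the form presented in~\cite{BGKLMO}.
The uncovered edges are pushed through a decreasing sequence of vertex sets, until they lie in a set of bounded size.

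\begin{lemma}[Vortex Lemma]\label{lem:vortex}
Let $1/n\ll1/m\ll\xi\ll\eps$, and suppose that $\delta(H)\ge(\delta+\eps)n$.
Then there are sets $V=U_0\supseteq\dots\supseteq U_t$ with $|U_t|\le m<|U_{t-1}|$ such that, for all $i<t$, we have $|U_{i+1}|=\lfloor\xi|U_i|\rfloor$ and every $(k-1)$-subset of $U_i$ has at least $\delta|U_{i+1}|$ neighbours in $U_{i+1}$.
\end{lemma}

An \emph{absorber} for a $k$-graph $R$ is a $k$-graph $A$, with no edge inside $V(R)$, such that $A$ and $A\cup R$ are both decomposable.

\begin{lemma}[Absorbing Lemma]\label{lem:absorbing}
Let $1/n\ll1/M\ll1/m,\eps$, and suppose that $\delta(H)\ge(\theta_k+\eps)n$.
Let $R$ be a $C_\ell$-divisible $k$-graph on at most $m$ vertices of $V$, not necessarily contained in $H$.
Then $H$ contains an absorber for $R$ with at most $M$ edges.
\end{lemma}

\begin{lemma}[Cover-Down Lemma]\label{lem:cover}
Let $1/n\ll\mu\ll\xi\ll\eps$, and let $U\subseteq V$ have size $\lfloor\xi n\rfloor$.
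Suppose that $\delta(H)\ge(d+\eps)n$, that every $(k-1)$-set has at least $(d+\eps)|U|$ neighbours in $U$, and that $k$ divides the degree of every vertex outside $U$.
Then there is a decomposable $F\subseteq H$ with $H\setminus H[U]\subseteq F$ and $\Delta(F[U])\le\mu n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Let $1/n\ll1/M\ll1/m\ll\mu\ll\xi\ll\eps$, and let $H$ be $C_\ell$-divisible with $\delta(H)\ge(d+3\eps)n$.

\smallskip\noindent\emph{Step 1: The vortex and the absorbers.}
Apply Lemma~\ref{lem:vortex} with $\delta=d+2\eps$, and put $U_{t+1}=\emptyset$.
By repeated use of Lemma~\ref{lem:absorbing}, find edge-disjoint absorbers in $H\setminus H[U_1]$, one for each $C_\ell$-divisible subgraph of $H[U_t]$.
Their union $A$ is decomposable and has at most $2^{m^k}M\le\xi^2n$ edges.

\smallskip\noindent\emph{Step 2: Covering down.}
Let $H_0=H\setminus A$.
We find $H_0\supseteq H_1\supseteq\dots\supseteq H_t$ such that $H_0\setminus H_i$ is decomposable and
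\[H[U_{i+1}]\subseteq H_i\subseteq H[U_i],\qquad\Delta(H[U_i]\setminus H_i)\le\xi^2|U_i|.\]
These conditions hold for $i=0$, and they imply that $H_i$ is $C_\ell$-divisible.
Given $H_i$ with $i<t$, consider $H_i\setminus H[U_{i+2}]$.
It arises from $H[U_i]$ by deleting a $k$-graph of maximum codegree at most $2\xi^2|U_i|\le\eps|U_{i+1}|$.
So Lemma~\ref{lem:cover} applies to it with $U=U_{i+1}$, and gives a decomposable subgraph $F$.
Since $\mu|U_i|\le\xi^2|U_{i+1}|$, we can take $H_{i+1}=H_i\setminus F$.

\smallskip\noindent\emph{Step 3: Absorbing.}
One of the absorbers in $A$ is an absorber for $H_t$, so $A\cup H_t$ is decomposable.
The remaining edges of $H$ form $H_0\setminus H_t$, which is decomposable too.
\end{proof}

\section{Useful tools}\label{sec:tools}

\subsection{Connecting tuples}

We say that $H$ is \emph{$\alpha$-linked} if any two $(k-1)$-sets have at least $\alpha n$ common neighbours; for $k=3$ we require this of any three pairs.
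If $\delta(H)\ge(\theta_k+\eps)n$, then $H$ is $\eps$-linked.
Let $j_3=1$ and $j_k=(k-1)^2$ for $k\ge4$.
For $k\ge4$ the next lemma is due to Reiher, see~\cite[Lemma~2.3]{JK}; we include the argument.

\begin{lemma}\label{lem:connect}
Let $j\ge j_k$ and $1/n\ll\alpha'\ll\alpha,1/j$, and let $H$ be $\alpha$-linked.
Let $A$ and $B$ be tuples, disjoint if $j=1$.
Then there are at least $\alpha'n^j$ sequences $Z$ of $j$ distinct vertices outside $A\cup B$ for which $AZB$ is a walk.
\end{lemma}

\begin{proof}
Only $O(n^{j-1})$ sequences repeat a vertex or meet $A\cup B$, so it suffices to find $\Omega(n^j)$ walks.
For $k=3$, choose the vertices of $Z$ in order; the last one has to lie in three neighbourhoods.

For the other cases we prove the following by induction on $k\ge2$: if any two $(k-1)$-sets have $\alpha n$ common neighbours, then there are $\Omega(n^j)$ walks for each $j\ge(k-1)^2$.
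By extending $A$ greedily we may assume that $j=(k-1)^2$, and then the case $k=2$ is clear.
Let $k\ge3$.
Call a vertex $z\in N(A)\cap N(B)$ \emph{compatible} with a sequence $Y$ of $(k-1)(k-2)$ vertices if $AYB$ is a walk in $H(z)$.
By induction, applied in $H(z)$ to the last $k-2$ vertices of $A$ and the first $k-2$ vertices of $B$, each such $z$ is compatible with a positive proportion of all $Y$.
By convexity, there are $\Omega(n^j)$ choices of $Y$ together with $k-1$ compatible vertices $z_1,\dots,z_{k-1}$.
Cut $Y$ into blocks $Y_1,\dots,Y_{k-2}$ of length $k-1$.
Then $Az_1Y_1z_2\cdots Y_{k-2}z_{k-1}B$ is a walk in $H$.
\end{proof}

\subsection{Known results on packings}

\begin{theorem}[Erd\H os~\cite{Erdos}]\label{thm:erdos}
If $F$ is an $r$-partite $r$-graph, then every $F$-free $r$-graph on $n$ vertices has $o(n^r)$ edges.
\end{theorem}

A \emph{fractional packing} gives non-negative weights to the $\ell$-cycles of $H$ so that every edge is covered with weight at most $1$.

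\begin{theorem}[R\"odl, Schacht, Siggers, and Tokushige~\cite{RSST}]\label{thm:rsst}
If $H$ has a fractional packing of total weight $\nu$, then it has a packing with at least $\nu-o(n^k)$ cycles.
\end{theorem}

Let $Y_3$ be the graph $K_{2,3}$.
For $k\ge4$, let $Y_k$ be the $(k-1)$-uniform path with $k$ edges.
In each case $Y_k$ is $(k-1)$-partite.

\begin{theorem}[\cite{GKLMO,LPS}]\label{thm:links}
Let $1/n\ll\eps$.
Every $(k-1)$-graph on $n$ vertices with minimum codegree at least $(\theta_k+\eps)n$ whose number of edges is divisible by $|Y_k|$ has a $Y_k$-decomposition.
\end{theorem}

For $k\ge4$ this is a case of~\cite[Theorem~1.4]{LPS}.
For $k=3$ it follows from~\cite[Theorem~1.7]{GKLMO}, by which every bipartite graph has decomposition threshold at most $2/3$; the degrees of $K_{2,3}$ are coprime, so there is no divisibility condition on degrees.

\subsection{Probabilistic tools}

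We use the standard Chernoff bounds for binomial and hypergeometric variables~\cite[Chapter~2]{JLR}, and the following consequence (see~\cite[Section~5.2]{PS}).
Suppose that each of a sequence of events has probability at most $p_i$, whatever happened before.
If $x\ge7\sum_ip_i$, then the probability that at least $x$ of them occur is at most $e^{-x}$.

\section{Vortex Lemma}\label{sec:vortex}

\begin{proof}[Proof of Lemma~\ref{lem:vortex}]
While $|U_i|>m$, let $U_{i+1}$ be a uniformly random subset of $U_i$ of size $\lfloor\xi|U_i|\rfloor$.
By Chernoff's bound there is an outcome in which, for every $(k-1)$-subset of $U_i$, the proportion of its neighbours in $U_{i+1}$ is at least that in $U_i$ minus $|U_{i+1}|^{-1/3}$.
The losses grow geometrically, so their sum is $O((\xi m)^{-1/3})\le\eps$.
\end{proof}

\section{Cover-Down Lemma}\label{sec:cover}

\subsection{Extending paths into cycles}

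In this section the paths to be extended have $k$ or $2k-1$ vertices.
An \emph{extension} of a path $P$ is a sequence of $\ell-|V(P)|$ \emph{new vertices} which closes $P$ into an $\ell$-cycle.
The edges of this cycle outside $P$ are its \emph{new edges}, and each of them contains a new vertex.

The \emph{anchors} of $P$ are the set of its first $k-1$ vertices and the set of its last $k-1$ vertices.
If $k=3$ and $P$ has five vertices, its first and last vertex form a third anchor; this is needed only for $\ell=6$.
Every new edge meets $V(P)$ in a subset of an anchor.
A family of paths is \emph{$\gamma$-sparse} if each $(k-1)$-set is an anchor of at most $\gamma n$ of them.
The following is a version of~\cite[Lemma~7.1]{PS}.

\begin{lemma}[Extending Lemma]\label{lem:extend}
Let $1/n\ll\gamma\ll\mu\ll\alpha$.
Let $G$ and $F_0$ be $k$-graphs on $V$ with $\Delta(F_0)\le\mu n$.
Let $\cP$ be a $\gamma$-sparse family of paths, and suppose that each $P\in\cP$ has at least $\alpha n^{\ell-|V(P)|}$ extensions with all new edges in $G$.
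Then we can choose one extension for each $P\in\cP$ so that all new edges are distinct, lie in $G\setminus F_0$, and form a $k$-graph of maximum codegree at most $\mu n$.
\end{lemma}

\begin{proof}
Treat the paths one at a time, and stop if the new edges chosen so far have maximum codegree greater than $\mu n$.
Otherwise, let $P$ be the next path and let $j=\ell-|V(P)|$.
At most $2\ell\mu n^j\le\alpha n^j/2$ extensions of $P$ have a new edge which is in $F_0$ or has been used already.
Choose one of the other extensions in $G$ uniformly at random.

Fix a $(k-1)$-set $S$, and let $T=S\cap V(P)$.
A new edge can contain $S$ only if $T$ lies in an anchor of $P$ and all vertices of $S\setminus T$ are new.
Whatever the earlier choices, the latter has probability at most $2\alpha^{-1}\ell^kn^{|T|-k+1}$.
Each $T\subseteq S$ lies in an anchor of at most $\gamma n^{k-|T|}$ paths.
So these bounds sum to at most $(2\ell)^k\gamma n/\alpha\le\mu n/14$.
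With probability $1-o(1)$, therefore, every $S$ lies in new edges of at most $\mu n/2$ chosen extensions.
Since $\Delta(C_\ell)=2$, the process then does not stop early and has the required outcome.
\end{proof}

We obtain paths on $2k-1$ vertices from links, by inserting $v$ in the middle of a path with $k$ edges in $H(v)$.
The graph $K_{2,3}$ with parts $\{a,b\}$ and $\{x,y,z\}$ splits into the paths $axby$ and $yazb$, and the end vertices of each are adjacent in $K_{2,3}$.
Hence, for every $k\ge3$, we have the following.
\begin{equation}\label{eq:pieces}
\parbox{0.85\textwidth}{If $Y$ is a copy of $Y_k$ in $H(v)$, then $\{T+v:T\in Y\}$ splits into at most two paths with middle vertex $v$, all of whose anchors are edges of $Y$.}
\end{equation}

\subsection{Well-behaved approximate decompositions}

We first turn walk decompositions into packings.
For graphs, a result of this kind was proved in~\cite{BDHMM}.

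\begin{lemma}\label{lem:approx}
Let $1/n\ll\eta,\eps$, and suppose that $\delta(H)\ge(d+\eps)n$.
Then $H$ has a packing which leaves at most $\eta n^k$ edges uncovered.
\end{lemma}

\begin{proof}
Let $1/n\ll1/m\ll\eta,\eps$.
Call a sequence of $m$ distinct vertices \emph{good} if it induces a $k$-graph of minimum codegree at least $(d+\eps/2)m$.
By Chernoff's bound, all but an $\eta/4$-fraction of these sequences are good.
Colour each good sequence by the labelled $k$-graph $J$ on $\{1,\dots,m\}$ which it induces.
Each colour class is an $m$-partite $m$-graph on $m$ copies of $V$.
By repeated use of Theorem~\ref{thm:erdos}, all but an $\eta/2$-fraction of the sequences can be partitioned into monochromatic boxes $V_1\times\dots\times V_m$ with $|V_i|=\ell$.

Consider a box of colour $J$.
Its sets $V_i$ are disjoint, and $H$ contains the blow-up of $J$ on them.
As $d\ge\delta^\circ_{k,\ell}$, the $k$-graph $J$ has an $\ell$-walk decomposition.
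Every closed walk of length $\ell$ in $J$ lifts to $\ell$-cycles in the blow-up, and we spread its weight evenly over all its lifts.
By symmetry, every edge of the blow-up is then covered with the same weight.
Scale this weight to $\ell^{m-k}/N$, where $N$ is the number of sequences containing a given $k$-set.

Each edge of the blow-up lies in exactly $\ell^{m-k}$ sequences of the box.
So, after summing over all boxes, the weight on $e\in H$ is the proportion of the sequences containing $e$ which lie in a box.
This is a fractional packing which misses total weight at most $\frac\eta2\binom nk$ on the edges of $H$.
Theorem~\ref{thm:rsst} completes the proof.
\end{proof}

Next we make the leftover sparse at every $(k-1)$-set, extending the argument in the appendix of~\cite{PS}.

\begin{lemma}\label{lem:well}
Let $1/n\ll\gamma\ll\eps$, and suppose that $\delta(H)\ge(d+\eps)n$.
Then $H$ has a packing whose uncovered edges have maximum codegree at most $\gamma n$.
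\end{lemma}

\begin{proof}
Let $1/n\ll\eta_0\ll\eta_1\ll\dots\ll\eta_{k-1}\ll\eta\ll\mu\ll\alpha\ll\gamma$.
Keeping edges of $H$ with probability $\gamma/4$, we obtain a $\gamma^4$-linked $G\subseteq H$ with $\Delta(G)\le\gamma n/2$.
By Lemma~\ref{lem:connect}, every path $P$ on $k$ or $2k-1$ vertices has at least $\alpha n^{\ell-|V(P)|}$ extensions with new edges in $G$.
By Lemma~\ref{lem:approx}, $H\setminus G$ has a packing whose leftover $J$ satisfies $|J|\le\eta_0n^k$.
We remove a sparse family of paths from $J$ in two rounds.

Let $B$ be the set of vertices of degree greater than $\eta_1n^{k-1}$ in $J$, so $|B|\le\eta_1n/2$.
For each $v\in B$, consider the edges of $J(v)$ which avoid $B$.
By Theorem~\ref{thm:erdos}, all but $\eta_1n^{k-1}/2$ of them can be partitioned into copies of $Y_k$.
Turn these copies into paths by \eqref{eq:pieces}, and remove the paths from $J$.
Each $(k-1)$-set is an anchor of at most $2|B|$ of them.
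In the remaining $k$-graph $J'$, all vertex degrees are at most $\eta_1n^{k-1}$.

Call a set $S$ with $1\le|S|<k$ \emph{heavy} if $\deg_{J'}(S)>\eta_{|S|}n^{k-|S|}$, and \emph{critical} if it is a minimal heavy set.
Critical sets have at least two vertices.
View each edge of $J'$ which contains a heavy set as a path, ordered so that its first and last vertex lie in a critical subset of the edge.
If $S'+x$ is critical, then $S'$ is not heavy, so for a given $S'$ there are at most $k\eta_{|S'|}n/\eta_{|S'|+1}\le\eta n$ choices of $x$.
If $T$ is an anchor of the path $T+x$, then $S'+x$ is critical for some $S'\subseteq T$.
So $T$ is an anchor of at most $2^k\eta n$ of these paths.

The paths from the two rounds are edge-disjoint and form a $2^{k+1}\eta$-sparse family.
Extend them into cycles through $G$ by Lemma~\ref{lem:extend}.
The edges of $J$ which remain contain no heavy $(k-1)$-set.
Hence the uncovered edges of $H$ have maximum codegree at most $\eta_{k-1}n+\Delta(G)\le\gamma n$.
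\end{proof}

\subsection{Proof of the Cover-Down Lemma}

Choose constants
\[1/n\ll p_0\ll\mu_0\ll p_1\ll\mu_1\ll\dots\ll p_{2k-3}\ll\mu_{2k-3}\ll p_{2k-2}\ll\mu.\]
For each $v\notin U$, independently, let $U_v\subseteq U$ contain each vertex with probability $p_{2k-2}$.
The \emph{level} of a $k$-set $e$ is $|e\cap U|$ if $|e\setminus U|\ge2$, it is $k-1+|e\cap U_v|$ if $e\setminus U=\{v\}$, and it is $2k-1$ if $e\subseteq U$.
We shall cover the edges in increasing order of level.

Let $G_0=\emptyset$.
For $1\le j\le2k-3$, let $G_j$ contain each edge of $H$ of level $j$ independently with probability $p_j$.
For $j\in\{2k-2,2k-1\}$, let $G_j$ consist of all edges of $H$ of level $j$.
Write $G_{>j}=\bigcup_{i>j}G_i$.
By Chernoff's bound we can fix an outcome with the following properties.
\begin{enumerate}[(a)]
\item For each $v\notin U$ we have $|U_v|\ge p_{2k-2}|U|/2$, and every $(k-1)$-set has at least $(d+\eps/2)|U_v|$ neighbours in $U_v$.
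\item $\Delta(G_j)\le2p_jn$ for all $j\le2k-2$.
\item Let $j\le2k-3$, and let $U'$ be $U$ or one of the sets $U_v$.
Let $\mathcal S$ consist of one $(k-1)$-set, or of at most three pairs if $k=3$.
Suppose that $S+u$ has level greater than $j$ for all $S\in\mathcal S$ and $u\in U'\setminus S$.
Then at least $p_{j+1}^5n$ vertices $u\in U'$ satisfy $S+u\in G_{>j}$ for all $S\in\mathcal S$.
\end{enumerate}
For (c), note that the members of $\mathcal S$ have at least $\eps|U'|$ common neighbours in $U'$, each of which survives with probability at least $p_{j+1}^3$.

We have $\delta(H\setminus G_{>0})\ge(d+\eps/2)n$.
By Lemma~\ref{lem:well}, $H\setminus G_{>0}$ has a packing whose leftover $J$ satisfies $\Delta(J)\le p_0n$.

\smallskip\noindent\emph{Levels $0$ to $2k-3$.}
For $j=0,\dots,2k-3$ in turn, we cover the remaining edges of level $j$, using new edges from $G_{>j}$ of maximum codegree at most $\mu_jn$.
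The edges to be covered lie in $J\cup G_j$, so as paths they form a $3p_j$-sparse family, however they are ordered.
Let $e$ be one of them.

If $j\le k-2$, order $e$ so that its first and last vertex lie outside $U$, and take all new vertices in $U$.
Every new edge omits one of these two vertices, so its level is greater than $j$.

If $j\ge k-1$, write $e=x_1\dots x_{k-1}v$ with $v\notin U$ and $x_1\notin U_v$.
Take the $k-1$ new vertices following $v$ in $U_v$, and the others in $U$.
A new edge either lies in $U$, or contains $v$ and has more vertices in $U_v$ than $e$ does.
Again its level is greater than $j$.

In both cases $e$ has at least $\alpha_jn^{\ell-k}$ such extensions with new edges in $G_{>j}$, where $\alpha_j>0$ depends only on $p_{j+1}$, $\xi$, and $\eps$.
Indeed, for $k=3$ we choose the new vertices in order using (c).
For $k\ge4$ we use (c) to add $k-1$ vertices at each end of $e$, and then apply Lemma~\ref{lem:connect} in $H[U]$; this is possible since $\ell-3k+2\ge j_k$.
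The new edges of earlier steps have maximum codegree at most $\sum_{i<j}\mu_in\le\mu_jn$.
Lemma~\ref{lem:extend}, with these edges as $F_0$, completes the step.

\smallskip\noindent\emph{Level $2k-2$.}
Fix $v\notin U$.
The link of $v$ in the uncovered edges is now a $(k-1)$-graph $L_v$ on $U_v$.
By (a), its minimum codegree is at least $(d+\eps/2)|U_v|-2\mu_{2k-3}n\ge(\theta_k+\eps/4)|U_v|$.
Every cycle through $v$ has $k$ edges at $v$, so $k$ divides $|L_v|$.
If $k=3$ and $|L_v|$ is odd, set aside three edges of a $4$-cycle in $L_v$.
They give a path with middle vertex $v$ whose anchors lie in $L_v$.
By Theorem~\ref{thm:links} and \eqref{eq:pieces}, all other uncovered edges at $v$ split into such paths as well.

Let $\cP$ be the family of all these paths, over all $v\notin U$.
If $T$ is an anchor of a path with middle vertex $v$, then $T+v\in G_{2k-2}$, and there are at most three such paths for given $T$ and $v$.
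So $\cP$ is $6p_{2k-2}$-sparse by (b).
By Lemma~\ref{lem:connect}, each path in $\cP$ has at least $\alpha n^{\ell-2k+1}$ extensions with new edges in $H[U]$, where $\alpha>0$ depends only on $\xi$ and $\eps$.
Apply Lemma~\ref{lem:extend} with $\mu/2$ in place of $\mu$, avoiding the new edges of earlier steps.

Let $F$ be the union of all the cycles found.
It contains $H\setminus H[U]$.
Edges of $H[U]$ were used only as new edges, so $\Delta(F[U])\le2\mu_{2k-3}n+\mu n/2\le\mu n$.\qed

\section{Absorbing Lemma}\label{sec:absorbing}

In this section $H$ is $\eps$-linked and $R$ is as in Lemma~\ref{lem:absorbing}.
The first three subsections deal with $\ell\ge2(j_k+k-1)+1$.
This covers all cases except $(k,\ell)=(3,6)$, which is treated last.

\subsection{Flips}\label{sub:flips}

Let $X$ be the free abelian group with a generator $[A]$ for each tuple $A$.
The \emph{boundary} of an ordered $k$-set $\be=x_1\dots x_k$ is
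\[\partial\be=[x_2\dots x_k]-[x_1\dots x_{k-1}].\]
If all edges of a $k$-graph $G$ have been ordered, $\partial G$ is the sum of their boundaries.
A \emph{flip} on an edge $e\in H$ is an element $\partial\be'-\partial\be$, where $\be$ and $\be'$ are orderings of $e$.

We want to write $\partial R$ as a sum of flips on distinct edges which avoid the edges used so far.
Say that $z\in X$ has \emph{cost at most $t$} if, for every $W\subseteq V$ with $|W|\le\sqrt n-kt$, it is a sum of at most $t$ flips on distinct edges, none of which lies inside $W$.
Clearly $z$ and $-z$ have the same cost.
Cost is subadditive: after representing one summand, we add the vertices of its edges to $W$ and represent the next one.

We write $z\equiv z'$ if the cost of $z-z'$ is bounded by a constant depending only on $k$.
Congruences can thus be added and chained a bounded number of times.
When proving a congruence we are given $W$, and we call a vertex \emph{fresh} if it lies outside $W$ and differs from all vertices named before.
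The argument for subadditivity also gives the following rule.
To prove $z\equiv0$, it suffices to find, for each $W$, boundedly many flips on distinct edges, each edge containing a fresh vertex, whose sum is congruent to $z$.

We first show that the effect of swapping two adjacent entries depends only on those entries.
For a tuple $PabQ$, where $P$ and $Q$ are possibly empty sequences, let $\psi(PabQ)=[PabQ]-[PbaQ]$.

\begin{lemma}\label{lem:swap}
For distinct $a,b\in V$ there is $\beta(a,b)\in X$ such that $\psi(PabQ)\equiv\beta(a,b)$ for all tuples $PabQ$.
\end{lemma}

\begin{proof}
For $k=3$ there is only one such tuple, so let $k\ge4$.
If $yPabQu$ is an ordered edge, then the flip on it which swaps $a$ and $b$ equals
\begin{equation}\label{eq:slide}
\psi(PabQu)-\psi(yPabQ).
\end{equation}
By prepending fresh vertices one at a time and using \eqref{eq:slide}, we reduce to comparing two tuples $Pab$ and $P'ab$.
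Passing through a third tuple on other vertices, one entry at a time, we may assume that $P$ and $P'$ differ only in position $j\le k-3$.
Choose fresh $u_1,\dots,u_j$ such that both $Pabu_1\dots u_j$ and $P'abu_1\dots u_j$ are paths; each $u_i$ has to lie in two neighbourhoods.
The two paths end in the same tuple.
Their $2j$ edges are distinct, and in none of them is $a$ or $b$ the first or the last vertex.
Summing \eqref{eq:slide} along both paths gives $\psi(Pab)\equiv\psi(P'ab)$.
\end{proof}

Next we determine the effect of replacing one entry of a tuple.

\begin{lemma}\label{lem:replace}
For distinct $v,v'\in V$ there is $g(v,v')\in X$ with $k\,g(v,v')\equiv0$ and the following property.
If two tuples $A,A'$ differ only in position $i$, where they have entries $v$ and $v'$ respectively, then $[A]-[A']\equiv i\,g(v,v')$.
\end{lemma}

\begin{proof}
In this proof, $S=s_1\dots s_{k-2}$ and $s$ avoid $v$ and $v'$.
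Put
\[D(S)=[vS]-[v'S]\qquad\text{and}\qquad\gamma(s)=\beta(s,v)-\beta(s,v').\]
By Lemma~\ref{lem:swap}, reordering $S$ does not change $D(S)$ up to congruence, so we treat $S$ as a set.
The same lemma gives
\begin{equation}\label{eq:position}
[s_1\dots s_{i-1}vs_i\dots s_{k-2}]-[s_1\dots s_{i-1}v's_i\dots s_{k-2}]\equiv D(S)+\gamma(s_1)+\dots+\gamma(s_{i-1}).
\end{equation}
So it suffices to show that all the elements $D(S)$ and $\gamma(s)$ are congruent to a single element $g$, and that $kg\equiv0$.

Let $G=H(v)\cap H(v')$.
Every $(k-2)$-set avoiding $v,v'$ has at least $\eps n$ neighbours in $G$.
Let $f=y_1\dots y_{k-1}$ be an ordered edge of $G$.
Insert $v$ so that it takes position $i$, do the same with $v'$, and let $\Gamma_i$ be the first boundary minus the second.
By \eqref{eq:position},
\begin{align*}
\Gamma_1&\equiv-D(f-y_{k-1}),\\
\Gamma_2&\equiv D(f-y_1)-D(f-y_{k-1})-\gamma(y_1),\\
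\Gamma_k&\equiv D(f-y_1)+\gamma(y_2)+\dots+\gamma(y_{k-1}).
\end{align*}
The difference of two such elements, even for different orderings of $f$, is a flip on $f+v$ plus a flip on $f+v'$.
Comparing $\Gamma_1$ with $\Gamma_1$, $\Gamma_2$, and $\Gamma_k$ in suitable orderings, we find that for $y,y'\in f$ each of
\begin{enumerate}[(A)]
\item $D(f-y)-D(f-y')$,
\item $D(f-y)-\gamma(y)$,
\item $2D(f-y)+\sum_{s\in f-y}\gamma(s)$
\end{enumerate}
is congruent to a flip on $f+v$ plus a flip on $f+v'$.

We claim that $D(S)\equiv\gamma(s)$ whenever $s\in S$.
Let $T=S-s$, and take more than $2/\eps$ fresh neighbours $u$ of $S$ in $G$.
Each set $T+u$ has at least $\eps n/2$ fresh neighbours in $G$, so two of these sets share one.
Thus there are fresh $u,u',r$ such that
\[S+u,\qquad T+u+r,\qquad T+u'+r,\qquad S+u'\]
are edges of $G$.
Apply (B) to the first of them and (A) to the other three.
This takes us through the sequence
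\[\gamma(s),\quad D(T+u),\quad D(T+r),\quad D(T+u'),\quad D(S)\]
using flips on eight distinct edges, each with a fresh vertex.
The claim follows.

If $k\ge4$, then any two vertices $s,s'$ lie in a common set $S$.
So the claim gives $\gamma(s)\equiv\gamma(s')$.
If $k=3$, take a fresh common neighbour $u$ of the three pairs $sv$, $vv'$, and $v's$.
Summing the flips $\partial(uxy)-\partial(uyx)$ over $(x,y)\in\{(s,v),(v,v'),(v',s)\}$ gives $\beta(s,v)+\beta(v,v')+\beta(v',s)\equiv0$.
So $\gamma(s)\equiv-\beta(v,v')$ for all $s$.

In both cases all $\gamma(s)$, and hence all $D(S)$, are congruent to one element $g$.
Finally, (C) applied to $f=S+y$ with $y$ fresh gives $2g+(k-2)g\equiv0$.
\end{proof}

The last step for $k=3$ is the only place in these two lemmas where three neighbourhoods are intersected.
For $k\ge4$ it is replaced by the fact that $S$ has at least two elements.

\subsection{Tour decomposition}

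From now on, a vertex chosen in a construction is \emph{fresh} if it has not been used before.
Only boundedly many vertices are used, so Lemma~\ref{lem:connect} always provides walks with fresh interior vertices.
Every edge of such a walk contains one of them, and is therefore unused.

\begin{lemma}\label{lem:tour}
There is a decomposable $A_1\subseteq H$, with no edge inside $V(R)$ and with $|A_1|$ bounded in terms of $k,\ell,m$, such that $R\cup A_1$ has an Euler tour.
\end{lemma}

\begin{proof}
Order the edges of $R$ arbitrarily.
Fix distinct vertices $o,o_1,\dots,o_{k-1}\notin V(R)$, and write $g(v)=g(v,o)$.
The case $i=1$ of Lemma~\ref{lem:replace} shows that $g(v,o_j)\equiv g(v)-g(o_j)$ for $v\in V(R)$.
Start from the tuple $o_1\dots o_{k-1}$ and replace its entries one at a time.
We obtain $c\in X$ such that
\[[x_1\dots x_{k-1}]\equiv c+\sum_{i=1}^{k-1}i\,g(x_i)\]
for every tuple in $V(R)$.
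Hence every ordered edge of $R$ satisfies
\[\partial(x_1\dots x_k)\equiv k\,g(x_k)-\sum_{i=1}^kg(x_i)\equiv-\sum_{i=1}^kg(x_i).\]
Sum this over $R$.
As $k$ divides every degree of $R$ and $k\,g(v)\equiv0$, the cost of $\partial R$ is $O_k(|R|)$.

Write $-\partial R=\sum_i(\partial\be_i'-\partial\be_i)$, where the $O_k(|R|)$ edges $e_i\in H$ are distinct and do not lie inside $V(R)$.
Close each $\be_i$ into an $\ell$-cycle with fresh vertices.
If its edges are ordered along the cycle, its boundary is $0$.
We use these orderings, except that $e_i$ is ordered as $\be_i'$.
The union of $R$ and these cycles then has boundary $0$.

Regard each ordered edge $x_1\dots x_k$ as an arc from $x_1\dots x_{k-1}$ to $x_2\dots x_k$.
Boundary $0$ means that in this digraph every tuple has equal indegree and outdegree.
Fix a tuple $B$ of fresh vertices.
In each non-trivial component choose a tuple $A$, and add a cyclically ordered $\ell$-cycle consisting of a path from $A$ to $B$ and a path from $B$ to $A$, both with fresh interiors.
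This is possible since $\ell\ge2(j_k+k-1)$.
The digraph is now balanced and, apart from isolated tuples, connected.
Its Euler circuit is an Euler tour of $R\cup A_1$, where $A_1$ is the union of all the added cycles.
\end{proof}

\subsection{From a tour to an absorber}

We finish with the ladder construction of~\cite[Section~8.2]{PS}.

\begin{proof}[Proof of Lemma~\ref{lem:absorbing} for $(k,\ell)\ne(3,6)$]
Let $A_1$ be given by Lemma~\ref{lem:tour}, and let $R'=R\cup A_1$.
Then $q=|R'|$ is divisible by $\ell$.
On fresh vertices, find $q/\ell$ cycles of length $\ell$ which pass through a common tuple and are otherwise vertex-disjoint.
Their union $R^*$ is decomposable and has an Euler tour.

Let the Euler tour of $R'$ have edges $e_i$ going from the tuple $B_i$ to the tuple $B_{i+1}$, with indices modulo $q$.
Define $e_i^*$ and $B_i^*$ in the same way for $R^*$, and put $L=j_k+k-1$.
Using fresh interior vertices, find for each $i$ a path $P_i$ with $L$ edges from $B_i^*$ to $B_i$, and a path $Q_i$ with $\ell-1-L\ge L$ edges from $B_{i+1}$ to $B_i^*$.
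Let $T$ be the union of these paths.
The $\ell$-cycles $P_i\cup\{e_i\}\cup Q_i$ decompose $T\cup R'$.
The $\ell$-cycles $Q_i\cup\{e_i^*\}\cup P_{i+1}$ decompose $T\cup R^*$.

Let $A=A_1\cup T\cup R^*$.
Then $A$ splits into $A_1$ and $T\cup R^*$, while $A\cup R$ splits into $T\cup R'$ and $R^*$.
So $A$ is an absorber for $R$, and its size is bounded in terms of $k,\ell,m$.
\end{proof}

\subsection{Length six}

Now let $k=3$ and $\ell=6$.
A \emph{transformer} for $3$-graphs $G^+$ and $G^-$ is a $3$-graph $T$, edge-disjoint from both, such that $T\cup G^+$ and $T\cup G^-$ are decomposable.

Let $b,a,a',u,u'$ be distinct vertices.
We call the pair of $3$-graphs $\{bau,ba'u'\}$ and $\{bau',ba'u\}$ a \emph{switch}.
It corresponds to the two perfect matchings of a $4$-cycle in the link of $b$.
Choose fresh vertices
\begin{align*}
c&\in N(bu)\cap N(bu'),& r&\in N(cc')\cap N(c'a)\cap N(ab),\\
c'&\in N(cu)\cap N(cu'),& r'&\in N(cc')\cap N(c'a')\cap N(a'b),
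\end{align*}
in the order $c,c',r,r'$.
The cycles $abucc'r$ and $a'bu'cc'r'$ cover the first side of the switch and ten further edges.
The cycles $abu'cc'r$ and $a'bucc'r'$ cover the second side and the same ten edges.
So every switch has a transformer in $H$ all of whose edges contain a fresh vertex.

\begin{lemma}\label{lem:six}
Let $G^+$ and $G^-$ be edge-disjoint $3$-graphs of bounded size on vertices of $V$, and suppose that every vertex has the same degree in both.
Then $H$ contains a transformer for them which has bounded size and no edge inside $V(G^+\cup G^-)$.
\end{lemma}

\begin{proof}
We use the notions of Section~\ref{sub:flips} with a different boundary.
The group is now freely generated by symbols $[a|b]$ for distinct $a,b\in V$.
Instead of ordering a triple we choose one of its vertices as its \emph{centre}, and $abu$ with centre $b$ has boundary $[a|b]+[u|b]$.
A flip is the difference of two boundaries of the same edge of $H$.
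Cost and congruence are defined as before.

Let $E_b(a,a')=[a|b]-[a'|b]$.
If $abu,a'bu\in H$, then $E_b(a,a')-E_u(a,a')$ is a sum of flips on these two edges.
We claim that $E_b(a,a')\equiv E_{b'}(a,a')$ for all distinct $a,a',b,b'$.
Choose fresh $u\in N(ab)\cap N(ab')$ and $x\in N(bb')\cap N(bu)\cap N(b'u)$.
Flips on $abu$, $xbu$, $ab'u$, and $xb'u$ take $E_b(a,x)$ to $E_u(a,x)$ and then to $E_{b'}(a,x)$.
Choose $u'$ and $x'$ in the same way for $a'$.
Flips on $xbb'$ and $x'bb'$ take $E_b(x,x')$ to $E_{b'}(x,x')$.
The claim follows, since $E_b(a,a')=E_b(a,x)+E_b(x,x')-E_b(a',x')$ and likewise for $b'$.

Fix distinct $o,o'\notin V(G^+\cup G^-)$.
For $a,b\notin\{o,o'\}$ the claim gives $[a|b]\equiv h(a)+[o|b]$, where $h(a)=E_{o'}(a,o)$.
So the boundary of a triple $xyz$ avoiding $o,o'$, with centre $z$, is congruent to
\[h(x)+h(y)+h(z)+\kappa(z),\qquad\text{where }\kappa(z)=2[o|z]-h(z).\]
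A flip on an edge $zz'u$ with $u$ fresh shows that $\kappa(z)\equiv\kappa(z')$.
Choose centres for the edges of $G^+$ and $G^-$ arbitrarily.
These $3$-graphs have the same degrees, and hence the same size, so $\partial G^+-\partial G^-$ has cost $O(|G^+|)$.
Add the edges of the corresponding non-zero flips to both $G^+$ and $G^-$, each with its two different centres.
We can thus arrange that $\partial G^+=\partial G^-$.

For each vertex $b$, the edges of $G^+$ and $G^-$ with centre $b$ now give two edge-disjoint graphs, after deleting $b$, and these have the same degrees.
Their union splits into closed trails $a_1\dots a_{2t}$ with $t\ge2$, in which $a_{2i-1}a_{2i}$ comes from $G^+$ and $a_{2i}a_{2i+1}$ comes from $G^-$.
For each trail choose a fresh vertex $y$, and fresh vertices $v_i\in N(ba_{2i-1})\cap N(ba_{2i+1})\cap N(by)$ for $i$ modulo $t$.
Consider the switches at $b$ whose positive and negative sides are given by
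\begin{align*}
\{a_{2i-1}a_{2i},\,a_{2i+1}v_i\}&\quad\text{and}\quad\{a_{2i}a_{2i+1},\,a_{2i-1}v_i\},\\
\{a_{2i-1}v_i,\,yv_{i-1}\}&\quad\text{and}\quad\{a_{2i-1}v_{i-1},\,yv_i\}.
\end{align*}
Each edge through some $v_i$ appears once on a positive and once on a negative side.
So there is a set $Z\subseteq H$, consisting of these edges and the edges of the flips, such that the positive sides partition the original $G^+$ together with $Z$, and the negative sides partition the original $G^-$ together with $Z$.
The union of $Z$ and edge-disjoint transformers for all the switches is the required transformer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorbing} for $(k,\ell)=(3,6)$]
Let $R^*$ consist of $|R|/6$ vertex-disjoint $6$-cycles on fresh vertices.
It has $|R|=\sum_x\deg_R(x)/3$ vertices, and we assign $\deg_R(x)/3$ of them to each $x\in V(R)$.
For each $x'\in V(R^*)$, assigned to $x$ say, find a path $abcc'$ on fresh vertices in $H(x)\cap H(x')$.
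Put the three edges of the path $abx'cc'$ into $P^+$, and those of $abxcc'$ into $P^-$.
Then $R\cup P^+$ and $R^*\cup P^-$ have the same degrees, so Lemma~\ref{lem:six} gives a transformer $T$ for them.

For each path $abcc'$ choose a fresh $r\in N(cc')\cap N(c'a)\cap N(ab)$, and put the three edges of $cc'rab$ into $Q$.
Both $Q\cup P^+$ and $Q\cup P^-$ are decomposable.
Let $A=T\cup R^*\cup P^+\cup P^-\cup Q$.
Then $A$ splits into $T\cup R^*\cup P^-$ and $Q\cup P^+$, while $A\cup R$ splits into $T\cup R\cup P^+$, $Q\cup P^-$, and $R^*$.
So $A$ is an absorber for $R$ of bounded size.
\end{proof}

\section{Final remarks}\label{sec:final}

By Theorem~\ref{thm:three} and the example for $\ell=4$ in~\cite{PS}, the least $\ell_0$ such that $\delta_{C^3_\ell}=2/3$ for all $\ell\ge\ell_0$ is $5$, $6$, or $9$.

For $\ell=8$, Theorem~\ref{thm:reduction} applies, and only the bound $\delta^\circ_{3,8}\le2/3$ is missing.
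The arguments of Section~\ref{sec:fractional} rely on loops.
A closed walk of length $8$ with a loop comes from a $5$-cycle, and a $5$-cycle cannot be built from triples which all contain a pair of one fixed edge.
A weaker bound follows from the recent theorem of Delcourt and Postle~\cite{DP} that every graph on $n$ vertices with minimum degree at least $3n/4$ has a fractional triangle decomposition.
We use that theorem nowhere else.

\begin{prop}
We have $2/3\le\delta_{C^3_8}\le3/4$.
\end{prop}

\begin{proof}
The lower bound is in~\cite{PS}.
Let $\delta(H)\ge3n/4$, and let $\omega_t$ be a fractional triangle decomposition of the link $H(t)$ for each vertex $t$.
For every pair $st$, the triangles $sab$ in $H(t)$ have total weight $\deg(st)/2$, and so do the triangles $tcd$ in $H(s)$.
For each such pair of triangles, give the closed walk $(t,a,b,t,s,c,d,s)$ the weight $2\omega_t(sab)\omega_s(tcd)/\deg(st)$.
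Its first half uses $tab$ twice and each of $tsa$ and $tsb$ once.
Every vertex of a triangle plays the role of $s$ with the same total weight.
Hence each edge of $H$ is covered with weight $4$ from each of its three links.
So $\delta^\circ_{3,8}\le3/4$, and Theorem~\ref{thm:reduction} applies.
\end{proof}

For $\ell=5$, neither our fractional argument nor our absorbers are available.

\begin{quest}
Is $\delta_{C^3_5}=\delta_{C^3_8}=2/3$?
\end{quest}

For fixed $k\ge4$ and $\ell$ not divisible by $k$, Theorem~\ref{thm:four} shows that $\delta_{C^k_\ell}-1/2$ has order $1/\ell$, but it does not give the constant.

\begin{quest}
Is there an absolute constant $C$ such that $\delta_{C^k_\ell}\le1/2+C/\ell$ whenever $k\ge4$ and $\ell$ is large in terms of $k$?
\end{quest}

\end{document}
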